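\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\isdef}{\mathrel{:=}}
\newcommand{\voc}{\mathsf{voc}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\edge}[1]{\xmapsto{#1}}
\newcommand{\tstep}[1]{\xRightarrow{#1}}

\title{Craig Interpolation for Propositional Dynamic Logic:\\ a filtration-based proof}
\author{Claude}
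\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short semantic proof that Propositional Dynamic Logic (PDL) has the Craig Interpolation Property.
The theorem is due to Borzechowski et al., who obtained it from a cyclic tableau system.
Our proof uses no proof system, and its only external ingredient is Kleene's theorem on regular languages.

We build a finite model from the pairs of types that no formula in the common vocabulary separates, and prove a truth lemma for it.
The one hard case is that of a diamond.
The paths of types that fulfil a diamond are described by an automaton over the common vocabulary, and this automaton would separate any pair at which the diamond remained unfulfilled.
The same argument computes interpolants, covers Converse PDL, and gives Lyndon interpolation.
\end{abstract}

\section{Introduction}

\paragraph{Propositional Dynamic Logic}
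PDL, introduced by Fischer and Ladner~\cite{FL79}, is the modal logic whose modalities are indexed by regular programs.
These are formed from atomic programs and tests of formulas by choice, composition and iteration.
Its decidability follows from a filtration argument~\cite{FL79}: one collapses a model by identifying states of the same \emph{type}, that is, states that agree on a suitable finite set of formulas.

\paragraph{Craig interpolation and Beth definability}
The Craig Interpolation Property asks that every valid implication $\phi\to\psi$ can be split into valid implications $\phi\to\theta$ and $\theta\to\psi$, where $\theta$ uses only symbols common to $\phi$ and $\psi$.
For PDL the symbols are the proposition letters and the atomic programs.
A standard consequence is the Beth Definability Property, by which implicit definitions can be made explicit.

\paragraph{Interpolation for PDL}
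The question whether PDL has interpolation stood open for decades.
Positive answers were put forward by Leivant~\cite{Lei81}, by Borzechowski~\cite{Bor88} and by Kowalski~\cite{Kow02}; their fate is recounted in~\cite[Appendix~C]{BGH26}.
The question was settled by Borzechowski, Gattinger, Hansen, Ramanayake, Trucco Dalmas and Venema~\cite{BGH26}, who built on~\cite{Bor88} and verified their proof in Lean.
Kloibhofer, Trucco Dalmas and Venema~\cite{KTV25} carried the method over to Converse PDL, with simpler rules for programs.
Gattinger~\cite{Gat26} has since shown that interpolation fails for PDL without tests.

The proofs in~\cite{BGH26,KTV25} are the only complete ones we know of, and they follow the same plan.
One designs a cyclic calculus, proves it sound, and uses a game to prove it complete for split derivations in a uniform normal form.
With each strongly connected component of such a derivation one then associates an auxiliary structure, whose fixpoint equations can be solved within the logic.

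\paragraph{Interpolation via types}
For simpler modal logics there is a well-known semantic route to interpolation: build a model from pairs of sets of formulas that cannot be separated in the common vocabulary.
Smory\'nski~\cite{Smo78} did this for provability logic with finite sets; see~\cite{SV26} for a recent application.
The resulting model resembles the bisimulation products of Marx~\cite{Mar95}.
An algorithmic form of the method eliminates pairs of types one at a time, in the manner of Pratt~\cite{Pra79}, and records a separator for each.
It is due to Benedikt, ten Cate and Vanden Boom~\cite{BCV16} for guarded logics, and is presented for the modal logic $\mathsf K$ in~\cite{tC22,BCI25}.
For $\mathsf K$ a diamond asks for one successor.
For PDL it asks for a path of unbounded length, all of whose pairs must be inseparable.

\paragraph{Contribution}
We show that the semantic route works for PDL.
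The required path is obtained from a single formula, which comes from a product automaton (Definition~\ref{d:B}) and is analysed in two short inductions (Lemmas~\ref{l:lift} and~\ref{l:cover}).
To our knowledge this step is new.
The framework around it is the one just described, and treating programs as automata goes back to Pratt~\cite{Pra82} and to Harel and Sherman~\cite{HS85}.
One idea is Borzechowski's~\cite{Bor88,BGH26}: follow only the side that carries the diamond, and let the other side enter through tests.
No result of~\cite{BGH26} or~\cite{KTV25} is used.

\paragraph{Outline}
Section~\ref{sec:prelim} recalls PDL and Kleene's theorem, and Section~\ref{sec:overview} states the theorem and explains the idea.
The proof consists of the definitions in Section~\ref{sec:def} and their verification in Section~\ref{sec:correct}.
Section~\ref{sec:conclusion} concludes.
Appendix~\ref{apdx:further} treats computability, converse and polarity, and Appendix~\ref{apdx:diff} compares our proof with the tableau proof.

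\section{Preliminaries}\label{sec:prelim}

\subsection{Syntax and semantics of PDL}

\begin{defi}
With $p$ ranging over proposition letters and $a$ over atomic programs, \emph{formulas} and \emph{programs} are given by
\[
\phi ::= \bot \mid p \mid \lnot\phi \mid \phi\land\phi \mid \dia{\alpha}\phi,
\qquad
\alpha ::= a \mid \phi? \mid \alpha\cup\alpha \mid \alpha;\alpha \mid \alpha^*.
\]
We use $\top,\lor,\to$ and $[\alpha]\phi\isdef\lnot\dia\alpha\lnot\phi$ as abbreviations.
The \emph{subformulas} of a formula include those inside its tests.
The \emph{primitives} of a program are those of its atomic programs and tests that do not lie inside another test.
Thus a program is a regular expression over its primitives.
\end{defi}

Taking boxes as basic, as in~\cite{BGH26}, would make no difference to the theorem.

\begin{defi}
A \emph{Kripke model} is a set of states with a binary relation $R_a$ for each $a$ and a set of states $V(p)$ for each $p$.
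Truth, written $\Vdash$, has the usual Boolean clauses, with $u\Vdash p$ iff $u\in V(p)$.
Further, $u\Vdash\dia\alpha\phi$ iff $v\Vdash\phi$ for some $v$ with $(u,v)\in R_\alpha$.
Here $R_{\phi?}=\{(u,u)\mid u\Vdash\phi\}$, and $\cup$, $;$ and $^*$ denote union, composition and reflexive transitive closure.
\end{defi}

A \emph{point} is a state together with the model it belongs to.
We write $u\step{\alpha}v$ if $u$ and $v$ are points of the same model and $(u,v)\in R_\alpha$.
A formula is \emph{valid} if it holds at all points, and $\equiv$ denotes truth at the same points.

\subsection{Programs and automata}

\begin{defi}
An \emph{automaton} consists of finitely many \emph{nodes}, some of which are \emph{accepting}, and finitely many \emph{edges} $x\edge{\gamma}y$ labelled with programs.
A \emph{run} of length $n\geq0$ from $(x_0,u_0)$ is a sequence $(x_0,u_0),\dots,(x_n,u_n)$ of nodes and points such that for each $k<n$ there is an edge $x_k\edge{\gamma}x_{k+1}$ with $u_k\step{\gamma}u_{k+1}$.
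The run \emph{ends in} $u_n$, and it is \emph{accepting} if $x_n$ is.
\end{defi}

\begin{fact}[Kleene]\label{f:kleene}
\leavevmode
\begin{enumerate}[(a)]
\item For every program $\alpha$ there is an automaton $\A_\alpha$, labelled with primitives of $\alpha$, and a node $x_\alpha$, such that $u\step\alpha v$ iff some accepting run from $(x_\alpha,u)$ ends in $v$.
\item For every node $x$ of an automaton there is a program $\pi_x$, built from the labels, $\bot?$ and $\top?$ using $\cup$, $;$ and $^*$, such that $u\step{\pi_x}v$ iff some accepting run from $(x,u)$ ends in $v$.
\end{enumerate}
\end{fact}

\begin{proof}
Kleene's theorem~\cite{Kle56,MY60} says that regular expressions and nondeterministic finite automata over a finite alphabet define the same languages.
Apply it to the primitives of $\alpha$ for~(a), and to the labels for~(b), writing $\bot?$ for the empty language and $\top?$ for the empty word.
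By induction, a regular expression over programs denotes the union of the relations $R_{\gamma_1;\dots;\gamma_n}$ for the words $\gamma_1\cdots\gamma_n$ in its language.
This gives both claims.
\end{proof}

We abbreviate $\dia{\pi_x}\chi$ to $\dia x\chi$; in particular $\dia{x_\alpha}\chi\equiv\dia\alpha\chi$.
So $u\Vdash\dia x\chi$ iff some accepting run from $(x,u)$ ends in a point satisfying $\chi$.
We call such a run a \emph{witness}.
Each of the following conditions implies $u\Vdash\dia x\chi$:
\begin{enumerate}[leftmargin=3.5em]
\item[(R0)] $x$ is accepting and $u\Vdash\chi$;
\item[(R1)] $x\edge\gamma y$, $u\step\gamma u'$ and $u'\Vdash\dia y\chi$, for some $\gamma$, $y$ and $u'$.
\end{enumerate}
Conversely, a witness of length $0$ gives (R0), and a longer one gives (R1) with a shorter witness for $u'\Vdash\dia y\chi$.

\section{Interpolation: Statement and Overview}\label{sec:overview}

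\subsection{Statement}

\begin{defi}
We write $\voc(\phi)$ for the set of proposition letters and atomic programs that occur in $\phi$.
A formula $\theta$ is an \emph{interpolant} for $\phi\to\psi$ if $\phi\to\theta$ and $\theta\to\psi$ are valid and $\voc(\theta)\subseteq\voc(\phi)\cap\voc(\psi)$.
\end{defi}

\begin{thm}[\cite{BGH26}]\label{t:main}
Every valid implication $\phi\to\psi$ between PDL formulas has an interpolant.
\end{thm}

From now on we fix a valid implication $\phi\to\psi$ and put $\phi_1\isdef\phi$ and $\phi_2\isdef\lnot\psi$.
A symbol is \emph{shared} if it lies in $\voc(\phi_1)\cap\voc(\phi_2)$, and a formula is \emph{shared} if all its symbols are.

\subsection{An overview of the argument}

Every point has a \emph{left type}, which concerns $\phi_1$, and a \emph{right type}, which concerns $\phi_2$.
There are finitely many types.
Hence each left type $s$ has one shared consequence $\theta_s$ that excludes every right type that any shared consequence of $s$ excludes.
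The remaining, \emph{inseparable}, pairs $(s,t)$ form a finite model.
If each pair satisfies the subformulas of $\phi_1$ and $\phi_2$ that it contains, then no pair contains both $\phi_1$ and $\phi_2$.
The disjunction of the $\theta_s$ with $\phi\in s$ is then an interpolant.

So let $(s,t)$ be inseparable and $\dia\alpha\chi\in s$.
Suppose for this sketch that all primitives of $\alpha$ are shared atomic programs.
Consider the paths of left types $s\tstep{a_1}s_1\tstep{a_2}\cdots\tstep{a_n}s_n$ that spell a word of $\alpha$ and have $\chi\in s_n$.
Let $\delta$ be the disjunction, over all these paths, of
\[
\dia{a_1;\theta_{s_1}?;\ \dots\ ;a_n;\theta_{s_n}?}\top .
\]
The disjunction may be infinite, but the set of paths is regular, so $\delta$ can be written as a shared PDL formula.
It holds at every point of left type $s$.
By inseparability it therefore holds at some point $v$ of right type $t$.
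This gives a path of left types as above, together with points $v\step{a_1}v_1\step{a_2}\cdots\step{a_n}v_n$ such that $v_k\Vdash\theta_{s_k}$.
The last condition ensures that $s_k$ is inseparable from the right type of $v_k$.
These pairs form the path we need.

\section{Defining Interpolants}\label{sec:def}

\subsection{Types and separators}

\begin{defi}\label{d:types}
Let $i\in\{1,2\}$.
The finite set $\Sigma_i$ consists of the subformulas of $\phi_i$ and, for each subformula $\dia\alpha\chi$ of $\phi_i$ and each node $x$ of $\A_\alpha$, the formula $\dia x\chi$.
For a point $u$ let
\[
\tp_i(u)\isdef\{\xi\in\Sigma_i\mid u\Vdash\xi\},
\]
and let $T_i$ be the finite set of all sets of this form.
The members of $T_1$ are the \emph{left types} and those of $T_2$ the \emph{right types}; we treat $T_1$ and $T_2$ as disjoint.
For $s,s'\in T_i$ we write $s\tstep a s'$ if there are points $u\step a u'$ with $\tp_i(u)=s$ and $\tp_i(u')=s'$.
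\end{defi}

\begin{defi}
A \emph{separator} for $(s,t)\in T_1\times T_2$ is a shared formula that is true at all points of left type $s$ and false at all points of right type $t$.
A pair with no separator is \emph{inseparable}.
\end{defi}

Fix a set $W\subseteq T_1\times T_2$ that contains all inseparable pairs, and a separator $\theta_{s,t}$ for each pair $(s,t)\notin W$.
For Theorem~\ref{t:main} we will take $W$ to be exactly the set of inseparable pairs.
Larger sets are used only in the example and in the algorithm.

\begin{defi}\label{d:theta}
For $s\in T_1$ we define the shared formulas
\[
\theta_s\isdef\bigwedge\{\theta_{s,t}\mid t\in T_2,\ (s,t)\notin W\}
\qquad\text{and}\qquad
\theta\isdef\bigvee\{\theta_s\mid s\in T_1,\ \phi\in s\}.
\]
As usual, $\bigwedge\emptyset=\top$ and $\bigvee\emptyset=\bot$.
\end{defi}

\begin{lem}\label{l:theta}
Let $u$ be a point and $s$ a left type.
\begin{enumerate}[(a)]
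\item If $\tp_1(u)=s$, then $u\Vdash\theta_s$.
\item If $u\Vdash\theta_s$, then $(s,\tp_2(u))\in W$.
\end{enumerate}
\end{lem}

\begin{proof}
Every conjunct of $\theta_s$ is true at all points of left type $s$, which gives (a).
If $(s,\tp_2(u))\notin W$, then the conjunct $\theta_{s,\tp_2(u)}$ is false at $u$, which gives (b).
\end{proof}

\subsection{The model of pairs}

\begin{defi}\label{d:model}
The Kripke model $\M$ has $W$ as its set of states, with
\[
\begin{array}{lcl}
(s_1,s_2)\step a(s_1',s_2') & \text{iff} & s_i\tstep a s_i' \text{ for each $i$ such that } a\in\voc(\phi_i),\\[2pt]
(s_1,s_2)\in V(p) & \text{iff} & p\in s_1\cup s_2.
\end{array}
\]
A subformula $\xi$ of $\phi_i$ is \emph{faithful} (on side $i$) if for all $(s_1,s_2)\in W$ we have $\M,(s_1,s_2)\Vdash\xi$ iff $\xi\in s_i$.
\end{defi}

\begin{rem}\label{r:sym}
Exchanging $\phi_1$ and $\phi_2$, reversing all pairs and negating all separators gives an instance of the same construction, with an isomorphic model.
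So in proving faithfulness it suffices to treat the left side.
\end{rem}

\subsection{Separators for diamonds}\label{sec:diamonds}

Fix a subformula $\dia\alpha\chi$ of $\phi_1$, and let $x,y$ range over the nodes of $\A_\alpha$.
The next automaton runs $\A_\alpha$ along paths of left types.
It has no edges for atomic programs that are not shared; its choice of accepting nodes will take care of those.

\begin{defi}\label{d:B}
The automaton $\B$ has as nodes all pairs $(s,x)$ with $s\in T_1$, and the edges
\[
\begin{array}{ll}
(s,x)\edge{a;\theta_{s'}?}(s',y) & \text{if } x\edge a y,\ a \text{ is shared, and } s\tstep a s',\\[4pt]
(s,x)\edge{\top?}(s,y) & \text{if } x\edge{\tau?}y \text{ and } \tau\in s.
\end{array}
\]
A node $(s,x)$ is accepting if $\M,(s,t)\Vdash\dia x\chi$ for every $t$ with $(s,t)\in W$.
We put
\[
\delta_{s,x}\isdef\dia{\pi_{(s,x)}}\top .
\]
\end{defi}

The labels of $\B$ contain only shared symbols, so $\delta_{s,x}$ is shared by Fact~\ref{f:kleene}(b).

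\section{Interpolation: Main Theorem}

\subsection{Correctness of the interpolant}\label{sec:correct}

In the next three lemmas, $\dia\alpha\chi$ is as in Section~\ref{sec:diamonds}, and \emph{we assume that all its proper subformulas are faithful}.
These include $\chi$ and each $\tau$ such that $\tau?$ is a primitive of $\alpha$.
The first lemma is the usual filtration argument.

\begin{lem}\label{l:project}
If $(s,t)\in W$ and $\M,(s,t)\Vdash\dia x\chi$, then $\dia x\chi\in s$.
\end{lem}

\begin{proof}
We use induction on the length of a witness in $\M$.
If the length is $0$, then $x$ is accepting and $\chi\in s$ by faithfulness.
By (R0), any point of left type $s$ satisfies $\dia x\chi$.

Otherwise there are $x\edge\gamma y$ and $(s,t)\step\gamma(s',t')$, where $\dia y\chi\in s'$ by the induction hypothesis.
There are points $u\step\gamma u'$ of left types $s$ and $s'$.
For atomic $\gamma$ this holds by Definition~\ref{d:model}.
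For $\gamma=\tau?$ we have $s'=s$ and, by faithfulness, $\tau\in s$, so we may take for $u=u'$ any point of left type $s$.
Now $u'\Vdash\dia y\chi$, so $u\Vdash\dia x\chi$ by (R1), that is, $\dia x\chi\in s$.
\end{proof}

The second lemma turns runs of $\B$, in any model, into runs of $\A_\alpha$ in $\M$.

\begin{lem}\label{l:lift}
If $v\Vdash\delta_{s,x}$ and $(s,\tp_2(v))\in W$, then $\M,(s,\tp_2(v))\Vdash\dia x\chi$.
\end{lem}

\begin{proof}
We use induction on the length of a witness for $v\Vdash\delta_{s,x}$.
If the length is $0$, then $(s,x)$ is accepting, and the claim holds by Definition~\ref{d:B}.
Otherwise consider the first edge that the witness takes.
\begin{description}
\item[Case $(s,x)\edge{a;\theta_{s'}?}(s',y)$.]
Here $x\edge a y$ and $s\tstep a s'$, and the witness continues from a point $v'$ with $v\step a v'$ and $v'\Vdash\theta_{s'}$.
By Lemma~\ref{l:theta}(b) the pair $(s',\tp_2(v'))$ lies in $W$, so it satisfies $\dia y\chi$ by the induction hypothesis.
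As $\tp_2(v)\tstep a\tp_2(v')$, we have $(s,\tp_2(v))\step a(s',\tp_2(v'))$ in $\M$.
Now apply (R1).
\item[Case $(s,x)\edge{\top?}(s,y)$.]
Here $x\edge{\tau?}y$ for some $\tau\in s$, and the witness continues from $v$.
The pair $(s,\tp_2(v))$ satisfies $\tau$ by faithfulness and $\dia y\chi$ by the induction hypothesis.
Again apply (R1).\qedhere
\end{description}
\end{proof}

The third lemma shows that $\delta_{s,x}$ follows from $s$ whenever $\dia x\chi\in s$.

\begin{lem}\label{l:cover}
If $u\Vdash\dia x\chi$ and $\tp_1(u)=s$, then $u\Vdash\delta_{s,x}$.
\end{lem}

\begin{proof}
We use induction on the length of a witness for $u\Vdash\dia x\chi$.
If the length is $0$, then $x$ is accepting and $\chi\in s$.
Every $(s,t)\in W$ then satisfies $\chi$ by faithfulness, and hence $\dia x\chi$ by (R0).
So $(s,x)$ is accepting, and $\delta_{s,x}$ is valid.

Otherwise there are $x\edge\gamma y$ and $u\step\gamma u'$ such that, with $s'\isdef\tp_1(u')$, the induction hypothesis gives $u'\Vdash\delta_{s',y}$.
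By Lemma~\ref{l:theta}(a) we also have $u'\Vdash\theta_{s'}$.
\begin{description}
\item[Case $\gamma=\tau?$.]
Then $u'=u$ and $\tau\in s=s'$.
So $\B$ has the edge $(s,x)\edge{\top?}(s,y)$, and $u\Vdash\delta_{s,x}$ by (R1).
\item[Case $\gamma=a$, shared.]
Then $s\tstep a s'$.
So $\B$ has the edge $(s,x)\edge{a;\theta_{s'}?}(s',y)$, and $u\Vdash\delta_{s,x}$ by (R1).
\item[Case $\gamma=a$, not shared.]
Then $s\tstep a s'$ and $a\notin\voc(\phi_2)$.
The pair $(s',\tp_2(u'))$ lies in $W$ by Lemma~\ref{l:theta}(b), and it satisfies $\dia y\chi$ by Lemma~\ref{l:lift}.
Since $a$-steps in $\M$ place no condition on right types, this pair is an $a$-successor of \emph{every} $(s,t)\in W$.
By (R1) all these pairs $(s,t)$ satisfy $\dia x\chi$.
So $(s,x)$ is accepting, and $\delta_{s,x}$ is valid.\qedhere
\end{description}
\end{proof}

\begin{lem}[Truth Lemma]\label{l:truth}
If all pairs in $W$ are inseparable, then all subformulas of $\phi_1$ and of $\phi_2$ are faithful.
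\end{lem}

\begin{proof}
By Remark~\ref{r:sym} we need only consider $\phi_1$.
Suppose that some subformula $\xi$ is not faithful, and choose it so that all its proper subformulas are.
Let $(s,t)\in W$ be a pair at which faithfulness fails.
We exhibit a separator for $(s,t)$, which is a contradiction.
Since $s$ is the type of a point, it respects the Boolean connectives, so $\xi$ is a proposition letter or a diamond.
\begin{description}
\item[Case $\xi=p$.]
By the definition of $V$ we must have $p\notin s$ and $p\in t$.
Then $p$ is shared, and $\lnot p$ is a separator.
\item[Case $\xi=\dia\alpha\chi$.]
Recall that $\xi\equiv\dia{x_\alpha}\chi$.
By Lemma~\ref{l:project} we must have $\xi\in s$ and $\M,(s,t)\not\Vdash\xi$.
Then $\delta_{s,x_\alpha}$ is true at all points of left type $s$ by Lemma~\ref{l:cover}, and false at all points of right type $t$ by Lemma~\ref{l:lift}.
So it is a separator.\qedhere
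\end{description}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $W$ be the set of inseparable pairs, and let $\theta$ be the shared formula of Definition~\ref{d:theta}.
If $u\Vdash\phi$, then $\phi\in\tp_1(u)$, so $u\Vdash\theta$ by Lemma~\ref{l:theta}(a).

Now suppose that $v\Vdash\theta\land\lnot\psi$.
Then $v\Vdash\theta_s$ for some $s$ with $\phi\in s$, and $\lnot\psi\in\tp_2(v)$.
By Lemma~\ref{l:theta}(b) the pair $(s,\tp_2(v))$ is a state of $\M$.
By Lemma~\ref{l:truth} it satisfies $\phi\land\lnot\psi$, contrary to the validity of $\phi\to\psi$.
Hence $\theta$ is an interpolant.
\end{proof}

\subsection{A worked example}

Let $\phi=\dia{(q?;a)^*}p$ and $\psi=\dia{(a\cup b)^*}p$, so that the shared symbols are $a$ and $p$.
On the left we use the automaton $x\edge{q?}y\edge a x$, with $x$ initial and accepting.
On the right we use one accepting node with two loops.
A left type is determined by the truth values of $p$, $q$ and $\dia a\phi$, and a right type by those of $p$ and $\psi$.

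Let $W$ consist of the pairs that agree on $p$, and separate the others by $p$ or $\lnot p$.
Then $\theta_s\equiv p$ if $p\in s$, and $\theta_s\equiv\lnot p$ otherwise.
Exactly one pair $(s_0,t_0)\in W$ contains both $\phi$ and $\lnot\psi$.
Its left type makes $p$ false and makes $q$ and $\dia a\phi$ true.

Since $t_0\tstep a t$ only for $t=t_0$, no $a$-path in $\M$ leads from a pair $(s,t_0)$ to a state satisfying $p$.
So no node of $\B$ whose type omits $p$ is accepting, whereas $(s,x)$ is accepting whenever $p\in s$.
Moreover $s_0\tstep a s$ for every left type $s$.
Therefore
\[
\delta_{s_0,x}\equiv\dia{(a;\lnot p?)^*;a;p?}\top ,
\]
and this formula separates $(s_0,t_0)$.
After removing that pair from $W$ we obtain the interpolant $\theta\equiv p\lor(\lnot p\land\delta_{s_0,x})\equiv\dia{a^*}p$.

\section{Conclusion}\label{sec:conclusion}

Craig interpolation for PDL follows from a truth lemma for the model of inseparable pairs of types.
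Besides the Boolean connectives, the proof needs only that the language can express the existence of a regular path with tests along the way.
Some use of tests is unavoidable, by~\cite{Gat26}.

\paragraph{Open questions.}
The interpolants of Proposition~\ref{p:compute} have exponentially many distinct subexpressions, so they may be doubly exponentially long when written out.
We have not determined whether this is optimal.
Our argument also depends on executions of programs being paths, and so it does not cover program intersection.
Finally, unlike the proof in~\cite{BGH26}, ours has not been checked in a proof assistant.

\appendix

\section{Further Results}\label{apdx:further}

Nothing in this appendix is needed for Theorem~\ref{t:main}.
We first show that our proof, like that of~\cite{BGH26}, is constructive.
The procedure is type elimination in the style of~\cite{Pra79,BCV16}.

\begin{prop}\label{p:compute}
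From a valid implication of length $n$ one can compute an interpolant with at most $2^{O(n)}$ distinct subformulas and subprograms.
\end{prop}

\begin{proof}
The types and the relations $\tstep a$ are computable, because satisfiability in PDL is decidable~\cite{FL79}.
Start with $W=T_1\times T_2$, and test all subformulas of $\phi_1$ and $\phi_2$ for faithfulness in the finite model $\M$.
If one of them fails the test, the proof of Lemma~\ref{l:truth} gives a pair in $W$ and a separator for it, computable from $W$ and the earlier separators.
Remove that pair, record its separator, and repeat.
Throughout, $W$ contains all inseparable pairs.
After at most $|T_1|\cdot|T_2|$ rounds all subformulas are faithful, and then $\theta$ is an interpolant, exactly as in the proof of Theorem~\ref{t:main}.

For the bound, $\A_\alpha$ can be chosen with a number of nodes linear in the length of $\alpha$, where a test counts as one symbol.
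So $|\Sigma_i|=O(n)$, and the number of types, the number of rounds and the size of each automaton $\B$ are all at most $2^{O(n)}$.
The construction of McNaughton and Yamada~\cite{MY60} builds $\pi_x$ from the labels with a number of distinct subexpressions polynomial in the size of the automaton.
Hence each round adds at most $2^{O(n)}$ new subexpressions.
\end{proof}

Converse PDL adds programs $\alpha^-$, interpreted by the converse of $R_\alpha$.

\begin{prop}[\cite{KTV25}]
Converse PDL has the Craig Interpolation Property.
\end{prop}

\begin{proof}
Push converse down to the atomic programs, which does not change the vocabulary.
Count each $a^-$ as a primitive, shared iff $a$ is, and define $\tstep{a^-}$ as in Definition~\ref{d:types}.
This relation is the converse of $\tstep a$.
So $(s_1,s_2)\step{a^-}(s_1',s_2')$ holds in $\M$ iff $s_i\tstep{a^-}s_i'$ for each $i$ with $a\in\voc(\phi_i)$, just as for $a$ in Definition~\ref{d:model}.
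Definition~\ref{d:B} and Section~\ref{sec:correct} now apply unchanged, with $a$ ranging over atomic programs and their converses.
\end{proof}

An occurrence of a symbol or subformula is \emph{positive} if it lies under an even number of negations, and \emph{negative} otherwise.
Since diamonds are basic, $a$ occurs negatively in $[a]p$.
Let $\voc^+(\xi)$ and $\voc^-(\xi)$ be the sets of symbols with a positive and with a negative occurrence in $\xi$.

\begin{prop}[Lyndon interpolation]
Every valid implication $\phi\to\psi$ of PDL has an interpolant $\theta$ with $\voc^+(\theta)\subseteq\voc^+(\phi)\cap\voc^+(\psi)$ and $\voc^-(\theta)\subseteq\voc^-(\phi)\cap\voc^-(\psi)$.
\end{prop}

\begin{proof}
Now call a formula shared if it satisfies these two inclusions, and call an atomic program shared if it lies in $\voc^+(\phi_1)\cap\voc^-(\phi_2)$.
In Definition~\ref{d:model}, require $s_i\tstep a s_i'$ only for those $i$ with $a\in\voc^-(\phi_i)$.
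Make $p$ true at $(s_1,s_2)$ iff $p\in s_i$ for some $i$ with $p\in\voc^+(\phi_i)$.
Lemma~\ref{l:theta} and Remark~\ref{r:sym} still hold.
The formulas $\theta_s$, $\theta$ and $\delta_{s,x}$ are shared, since separators and shared atomic programs enter them only positively.

Let $W$ be the set of inseparable pairs.
By induction on occurrences of subformulas $\xi$ in $\phi_1$ we show, for all $(s,t)\in W$:
\begin{enumerate}[leftmargin=3.5em]
\item[$(+)$] if the occurrence is positive, then $\xi\in s$ implies $\M,(s,t)\Vdash\xi$;
\item[$(-)$] if it is negative, then $\M,(s,t)\Vdash\xi$ implies $\xi\in s$.
\end{enumerate}
For $\xi=p$, claim $(+)$ is immediate.
If $(-)$ failed, we would have $p\notin s$, $p\in t$ and $p\in\voc^-(\phi_1)\cap\voc^+(\phi_2)$, so $\lnot p$ would be a separator.
The Boolean cases follow directly from the induction hypothesis.

For $\xi=\dia\alpha\chi$, the formula $\chi$ and the primitives of $\alpha$ occur with the polarity of $\xi$.
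If this is negative, the proof of Lemma~\ref{l:project} gives $(-)$.
It uses only $(-)$ for $\chi$ and the tests, and that each atomic primitive of $\alpha$ constrains left types in $\M$.
If it is positive, the proofs of Lemmas~\ref{l:lift} and~\ref{l:cover} apply.
They use only $(+)$ for $\chi$ and the tests, and that an atomic primitive of $\alpha$ that is not shared places no condition on right types.
So a failure of $(+)$ would make $\delta_{s,x_\alpha}$ a separator.

By symmetry the same holds for $\phi_2$.
The proof of Theorem~\ref{t:main} needs only $(+)$ for $\phi_1$ and $\phi_2$, so $\theta$ is as required.
\end{proof}

\section{Differences from Borzechowski et al.\ (2026)}\label{apdx:diff}

\paragraph{No calculus.}
In~\cite{BGH26} a closed tableau determines the order in which interpolants are built, cluster by cluster.
We choose separators for all separable pairs at once, and show that a failure of the Truth Lemma would separate one more.
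This removes the rules, the loading mechanism, the soundness proof and the completeness game, both for ordinary and for split tableaux.

\paragraph{A product in place of the quasi-tableau.}
Our automaton $\B$ plays the role of the quasi-tableau.
Both keep track of one side only, and in both the separators already found appear as tests.
The quasi-tableau is extracted from a derivation, which must be made uniform for that purpose, and its equations are solved using internal variables and a normal form.
The automaton $\B$ is defined directly from the types and $\A_\alpha$, and Kleene's theorem turns it into a program.

\paragraph{Runs in place of unfolding.}
Programs such as $(a^*)^*$ and $(p?)^*$ can loop without an atomic step.
In~\cite{BGH26} this is handled by special unfolding rules, and the correctness proof relies on a distance function adapted to them.
Such loops need no attention here, since Lemmas~\ref{l:project} to~\ref{l:cover} are inductions on the length of a finite run.

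\end{document}
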